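\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Rational curves on a smooth toric variety]{Rational curves on a smooth toric variety,\\ one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Guest compares the based holomorphic maps from $S^2$ to a smooth toric variety with the based continuous maps. In the class $D=(d_1,\dots,d_u)$, the inclusion induces isomorphisms of homotopy groups in dimensions below $\min\{d_1,\dots,d_u\}$. We give a short, direct proof, in which the homogeneous coordinates of a family of continuous maps are deformed into polynomials one after another. The degree stays fixed throughout, and no stabilization, scanning map or homology calculation is needed. The variety need not be compact or simply connected.
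\end{abstract}

\maketitle

Let $X$ be a complex variety with basepoint $\ast$, and let $D\in\pi_2X$. We write $\Map^\ast_D(S^2,X)$ for the space of continuous maps of class $D$ from $S^2=\C\cup\infty$ to $X$ which send $\infty$ to $\ast$, and $\Hol^\ast_D(S^2,X)$ for the subspace of holomorphic maps. A comparison theorem says that these two spaces have the same homotopy groups in a range of dimensions which grows with $D$.

The first such theorem was proved by Segal \cite{Se}, for projective spaces. Guest announced the theorem for smooth toric varieties as Theorem 2 of \cite{Gu1}, and gave the details for projective ones in \cite{Gu2}. His proof has three stages. First, maps which raise the degree are shown to be highly connected. Next, the limit of the spaces of holomorphic maps is identified with a component of $\Omega^2X$, by scanning labelled configurations. Finally, this identification is matched with the inclusion map.

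There have been several further developments. Boyer, Hurtubise and Milgram \cite{BHM} replaced the torus by a solvable group. Mostovoy and Munguia-Villanueva \cite{MM}, following \cite{Mo}, treated compact smooth toric varieties by means of the Stone--Weierstrass theorem, Alexander duality and truncated simplicial resolutions. Their range is often larger than Guest's, but their conclusion is about homology. Kozlowski and Yamaguchi \cite{KY} combined such resolutions with scanning in order to include non-compact varieties, and they pass to homotopy groups when the mapping spaces are simply connected. Recently Beraldo \cite{Be} has used analytic methods to obtain a comparison theorem, after stabilization, for smooth projective rationally connected varieties.

Our purpose is to prove Guest's theorem without this machinery. If all but one of the homogeneous coordinates of a map are held fixed, then the only condition on the remaining coordinate is that it should not vanish on a certain subset of $\C$. After a small perturbation this subset is finite, and in that case polynomials are easily compared with continuous functions. So we can make the coordinates polynomial in turn. The closest earlier idea is that of Guest, Kozlowski and Yamaguchi \cite{GKY}, used in the first stage of \cite{Gu2}: they compare spaces of polynomials of successive degrees by reducing to symmetric products. The point here is that a reduction of this kind can be applied to the inclusion of the polynomials in the continuous functions, where it does the work of all three stages.

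We begin by recalling homogeneous coordinates (\cite{Co1}; \cite{CLS}, \S5.1). Let $X$ be a smooth toric variety with torus $T$ and fan $\Delta$ in $\R^r$, and let $\ast$ be the identity of $T\subseteq X$. Let $v_1,\dots,v_u$ be the primitive generators of the rays of $\Delta$, and let $X_1,\dots,X_u$ be the corresponding divisors. We may assume that the $v_i$ span $\R^r$. Indeed, $X$ is always the product of such a variety with a torus; based holomorphic maps from $S^2$ to a torus are constant, and based continuous maps form a contractible space. Put
\[
U=\{x\in\C^u \mid \text{the $v_i$ with $x_i=0$ span a cone of $\Delta$}\}.
\]
This is the complement of a union of coordinate subspaces of complex codimension at least two. Define a homomorphism $\kappa:(\C^\ast)^u\to T$ by $\chi^m(\kappa(x))=\prod_i x_i^{\langle m,v_i\rangle}$, where $\chi^m$ is the character given by $m\in\Z^r$, and let $G$ be its kernel. The standard quotient construction says that $\kappa$ extends to a holomorphic principal $G$-bundle $\kappa:U\to X$, under which $X_i$ pulls back to the divisor $x_i=0$. As $U$ is $2$-connected,
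\[
\pi_2X\cong\pi_1G=\{(d_1,\dots,d_u)\in\Z^u\mid \textstyle\sum_i d_iv_i=0\},
\]
and $d_i$ is the intersection number with $X_i$.

For $d\ge0$, let $F_d$ be the affine space of continuous functions $f:\C\to\C$ such that $f(z)/z^d\to1$ as $z\to\infty$, with the distance
\[
\|f-g\|=\sup_z\frac{|f(z)-g(z)|}{\max(1,|z|)^d}.
\]
It contains the affine space $P_d$ of monic polynomials of degree $d$. For $D=(d_1,\dots,d_u)$, put
\[
F_D=\{f\in F_{d_1}\times\dots\times F_{d_u}\mid f(\C)\subseteq U\},\qquad
P_D=F_D\cap(P_{d_1}\times\dots\times P_{d_u}).
\]
These are the usual coordinate models for our two spaces of maps (cf.\ \cite{Co2}, \cite{Gu1}, \cite{MM}). For completeness we include the verification.

\begin{proposition}\label{models}
Let $D\in\pi_2X$, with all $d_i\ge0$. Then $F_D$ is open in $\prod_iF_{d_i}$. Composition with $\kappa$ gives a weak homotopy equivalence $F_D\to\Map^\ast_D(S^2,X)$, which restricts to a homeomorphism $P_D\to\Hol^\ast_D(S^2,X)$.
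\end{proposition}

\begin{proof}
For $z\ne0$, the point $\lambda(z)=(z^{d_1},\dots,z^{d_u})$ lies in $G$. Let $B_0$ and $B_\infty$ be the discs $|z|\le1$ and $1\le|z|\le\infty$. On putting $a=f$ and $b=\lambda^{-1}f$, we identify $F_D$ with the space of pairs of maps $a:B_0\to U$, $b:B_\infty\to U$ such that $b(\infty)=(1,\dots,1)$ and $a=\lambda b$ on the unit circle. The topology is that of uniform convergence, so $F_D$ is open. The maps $\kappa a$ and $\kappa b$ fit together to give a based map $\kappa f$. Its intersection number with $X_i$ is the winding number of $f_i$ on a large circle, namely $d_i$.

The map $f\mapsto\kappa f$ is a Serre fibration, since a homotopy can be lifted first over $B_\infty$ relative to $\infty$, and then over $B_0$ relative to its boundary. It is onto, since the base is path connected and $F_D$ is non-empty (take pairwise coprime polynomials). Each fibre is a copy of $\Map^\ast(S^2,G)$, which is contractible because the identity component of $G$ is a torus. Hence the map is a weak equivalence.

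If $p\in P_D$, then $\kappa p$ is holomorphic and $(\kappa p)^\ast X_i$ is the divisor of zeros of $p_i$. Conversely, given $\phi\in\Hol^\ast_D(S^2,X)$, let $p_i\in P_{d_i}$ have divisor of zeros $\phi^\ast X_i$. It depends continuously on $\phi$, by Hurwitz's theorem. The point $p(z)$ has the same vanishing coordinates as any point of $\kappa^{-1}(\phi(z))$, so $p\in P_D$. For each $m$, the rational functions $\chi^m\circ\phi$ and $\chi^m\circ\kappa p$ both have divisor $\sum_i\langle m,v_i\rangle\phi^\ast X_i$ and value $1$ at $\infty$. Thus $\phi=\kappa p$.
\end{proof}

We can now state Guest's theorem. As in \cite{Gu2}, we include surjectivity at the end of the range.

\begin{theorem}\label{main}
Let $X$ be any smooth toric variety, let $D=(d_1,\dots,d_u)\in\pi_2X$, and put $d=\min\{d_1,\dots,d_u\}$. Then the map
\[
\pi_i\Hol^\ast_D(S^2,X)\to\pi_i\Map^\ast_D(S^2,X)
\]
induced by inclusion is bijective for $0\le i<d$ and surjective for $0\le i\le d$.
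\end{theorem}

The proof rests on three elementary lemmas. The first deals with a single coordinate, and it accounts for the number $d$. It is a case of Hattori's theorem on generic hyperplane arrangements \cite{Ha}; for the formulation in terms of symmetric products, see \cite{On}. If $S\subset\C$ is finite, let $P_d(S)\subseteq P_d$ and $F_d(S)\subseteq F_d$ consist of the functions with no zero in $S$. Recall that a map is \emph{$d$-connected} if its homotopy fibres are $(d-1)$-connected, where $(-1)$-connected means non-empty.

\begin{lemma}\label{one}
For every $d\ge0$ and every finite set $S\subset\C$, the inclusion $P_d(S)\to F_d(S)$ is $d$-connected.
\end{lemma}

\begin{proof}
Evaluation on $S$ is a surjective affine map $F_d\to\C^S$. By retracting its fibres linearly onto an affine section, we see that $F_d(S)\to(\C^\ast)^S$ is a homotopy equivalence. So we must show that the evaluation map $e:P_d(S)\to(\C^\ast)^S$ is $d$-connected. If $|S|\le d$, then $P_d\to\C^S$ is also surjective, by Lagrange interpolation, and $e$ is a homotopy equivalence for the same reason.

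In general, give the torus $T_S=(S^1)^S$ its product cell structure, and let $W_S$ be the $1$-skeleton, a bouquet of circles. The map $\C-S\to(\C^\ast)^S$, $w\mapsto(s-w)_{s\in S}$, is homotopic to a homotopy equivalence $\C-S\to W_S$ followed by the inclusion, as one sees by comparing winding numbers. Taking roots identifies $P_d(S)$ with the symmetric product $\Sp^d(\C-S)$, and $e$ sends $\{w_1,\dots,w_d\}$ to $(\prod_j(s-w_j))_{s\in S}$. Since $\Sp^d$ preserves homotopies, $e$ is therefore equivalent to the multiplication map
\[
\mu_S:\Sp^d(W_S)\to T_S .
\]

Let $J$ run over the subsets of $S$ with $|J|\le d$. Then $\Sp^d(W_S)$ is the union of the subpolyhedra $\Sp^d(W_J)$, and the $d$-skeleton of $T_S$ is the union of the subtori $T_J$. In each family, the members indexed by $J$ and $J'$ intersect in the member indexed by $J\cap J'$. Each restriction $\mu_J:\Sp^d(W_J)\to T_J$ is a homotopy equivalence, by the case already treated. By the gluing lemma for homotopy equivalences, $\mu_S$ is a homotopy equivalence onto the $d$-skeleton of $T_S$. The inclusion of a $d$-skeleton is $d$-connected.
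\end{proof}

From now on $Q=[0,1]^n$ is a cube of parameters, with $\partial Q$ empty if $n=0$. The second lemma supplies the finite sets to which Lemma \ref{one} will be applied. Approximation by polynomials in $z$ and $\bar z$ is borrowed from \cite{Mo}, and the way of counting their zeros is familiar from the study of harmonic polynomials \cite{Wi}.

\begin{lemma}\label{finite}
Any map $f:(Q,\partial Q)\to(F_d,P_d)$ can be uniformly approximated by maps $g:Q\to F_d$ such that $g=f$ on $\partial Q$ and every function $g(q)$ has finitely many zeros.
\end{lemma}

\begin{proof}
Let $0<\epsilon<\frac12$. As $f(Q)$ is compact, there is an $R\ge1$ such that $|f(q)(z)|\ge\frac12$ for all $q$ and all $|z|\ge R$. Extend $f|_{\partial Q}$ to a map $p:Q\to P_d$, and put $\rho(q)=\prod_jq_j(1-q_j)$. Since $f-p$ vanishes over $\partial Q$, the Stone--Weierstrass theorem, for functions vanishing at infinity on $(Q-\partial Q)\times\{|z|\le R+1\}$, gives a polynomial $h(q,z,\bar z)$ such that
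\[
a(q)(z)=p(q)(z)+\rho(q)\bigl(h(q,z,\bar z)+\delta z^N\bigr)
\]
is within $\epsilon$ of $f(q)(z)$ for all $q$ and all $|z|\le R+1$. Here $N$ is any integer greater than $d$ and $\deg h$, and $\delta>0$ is chosen sufficiently small afterwards.

Each $a(q)$ has finitely many zeros. For $q\in\partial Q$ it is the monic polynomial $f(q)$. For any other $q$ it has the form $A(z,\bar z)$, where $A(z,w)$ is the sum of $cz^N$, with $c>0$, and terms of lower total degree. A zero $z$ gives a common zero $(z,\bar z)$ of $A$ and of $A^\ast(z,w)=\overline{A(\bar w,\bar z)}=cw^N+\cdots$. There are at most $N^2$ common zeros, because $\C[z,w]/(A,A^\ast)$ is spanned by the monomials $z^iw^j$ with $i,j<N$.

Choose a continuous function $\beta:\C\to[0,1]$ equal to $1$ for $|z|\le R$ and to $0$ for $|z|\ge R+1$, and put $g=\beta a+(1-\beta)f$. Then $g=f$ on $\partial Q$, and $|g-f|<\epsilon$ everywhere. So $g(q)$ has no zeros in $|z|\ge R$, while in $|z|\le R$ it agrees with $a(q)$.
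\end{proof}

The number of zeros may jump as $q$ varies, so Lemma \ref{one} cannot be applied to the fibres of a fibration. The third lemma shows that openness is an adequate substitute. It is an easy relative of Michael's selection theorem \cite{Mi} and of Weiss's lemma on microfibrations (\cite{We}; see also \cite{Ra}). Microfibrations have been applied to other spaces of holomorphic sections in \cite{AD}. For $O\subseteq Q\times Y$, write $O_q=\{y\mid(q,y)\in O\}$. A \emph{section} is a continuous map $s$ with $s(q)\in O_q$ for each $q$ in its domain.

\begin{lemma}\label{select}
Let $Y$ be an affine space over a normed vector space, and let $O\subseteq Q\times Y$ be open. If every $O_q$ is $(n-1)$-connected, then every section over $\partial Q$ extends to a section over $Q$.
\end{lemma}

\begin{proof}
We first construct a section with no boundary condition. Call $(C,a)$ \emph{admissible} if $C\subseteq Q$ is compact and $a$ is a map into $Y$ whose image lies in $O_q$ for all $q\in C$. Triangulations of $Q$ will have ordered vertices, so that their simplices are identified with standard ones, and $\St(\sigma)$ will denote the closed star of $\sigma$. We prove the following by induction on $k\le n$.

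\begin{quote}
There is a finite list $L_k$ of admissible pairs such that every sufficiently fine triangulation admits a map $s$ from its $k$-skeleton to $Y$ with this property: for each $k$-simplex $\sigma$, some $(C,a)\in L_k$ satisfies $\St(\sigma)\subseteq C$ and $s|_\sigma=a$.
\end{quote}

Suppose that $s$ has been defined in this way on the $(k-1)$-skeleton. For a $k$-simplex $\sigma$, let $b=s|_{\partial\sigma}$, and let $C$ be the intersection of the compact sets attached to the facets of $\sigma$. (To start the induction at $k=0$, take $C=Q$ and let $b$ be the empty map.) Then $(C,b)$ is admissible and $\St(\sigma)\subseteq C$. Since $L_{k-1}$ is finite, only finitely many pairs $(C,b)$ arise from all triangulations together.

Fix one such pair. For each $q\in C$, the hypothesis lets us extend $b$ to a map $a$ from the $k$-simplex to $O_q$. As $O$ is open, $(C',a)$ is admissible for some compact neighbourhood $C'$ of $q$ in $C$. Choose finitely many $C'$ whose interiors in $C$ cover $C$, and put the corresponding pairs $(C',a)$ in $L_k$. Do this for every $(C,b)$. In a sufficiently fine triangulation, the stars have diameter less than a common Lebesgue number of these finitely many covers. Then $\St(\sigma)$ lies in one of the sets $C'$ chosen for its pair $(C,b)$, and we extend $s$ over $\sigma$ by the corresponding $a$. This completes the induction. For $k=n$, the map $s$ is a section.

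Now let $s_0$ be a section over $\partial Q$, and extend it to a map $s_0:Q\to Y$. Choose $\epsilon>0$ so that $O_q$ contains the $\epsilon$-ball about $s_0(q)$ for all $q\in\partial Q$. Remove from $O$ the closed set $\{(q,y)\mid q\in\partial Q,\ \|y-s_0(q)\|\ge\epsilon\}$. This replaces the slices over $\partial Q$ by balls, so by the first part what remains has a section $s$. The segment from $s(q)$ to $s_0(q)$ lies in $O_q$ for $q\in\partial Q$, and hence for all $q$ in a neighbourhood $V$ of $\partial Q$. If $\beta:Q\to[0,1]$ is continuous, equals $1$ on $\partial Q$ and vanishes outside $V$, then $\beta s_0+(1-\beta)s$ is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is nothing to prove if $d<0$. Otherwise, by Proposition \ref{models}, it suffices to show that for $0\le n\le d$ every map
\[
f=(f_1,\dots,f_u):(Q,\partial Q)\to(F_D,P_D)
\]
can be deformed into $P_D$ relative to $\partial Q$. Since $F_D$ is open, any sufficiently close approximation to $f$ is linearly homotopic to $f$ within $F_D$. By Lemma \ref{finite}, we may therefore assume that all the functions $f_i(q)$ have finitely many zeros.

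Fix $j$. For $q\in Q$, let $S_q$ be the set of $z\in\C$ such that the point $f(q)(z)$ leaves $U$ when its $j$-th coordinate is replaced by $0$. A point with only one zero coordinate lies in $U$. So every point of $S_q$ is a zero of some $f_i(q)$ with $i\ne j$, and $S_q$ is finite. On the other hand, a point of $U$ stays in $U$ when its $j$-th coordinate is replaced by a non-zero number. Consequently, replacing $f_j(q)$ by $g\in F_{d_j}$ gives an element of $F_D$ if and only if $g\in F_{d_j}(S_q)$.

A path in $F_{d_j}$ from $f_j(q)$ to $P_{d_j}$ can be written uniquely as
\[
\gamma(t)=(1-t)f_j(q)+tp+\omega(t),\qquad 0\le t\le1,
\]
where $p\in P_{d_j}$ and $\omega$ is a loop, based at $0$, in the vector space underlying $F_{d_j}$. Let $Y$ be the affine space of all pairs $(p,\omega)$, with the supremum norm on loops. Let $O\subseteq Q\times Y$ be the set on which $\gamma$ lies in $F_{d_j}(S_q)$. By the previous paragraph and the openness of $F_D$, the set $O$ is open. Its slice $O_q$ is the homotopy fibre of $P_{d_j}(S_q)\to F_{d_j}(S_q)$ over $f_j(q)$. This is $(n-1)$-connected by Lemma \ref{one}, since $n\le d_j$.

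Over $\partial Q$ the constant paths form a section, namely $q\mapsto(f_j(q),0)$. Lemma \ref{select} extends it to $Q$. The extension is a homotopy of $f$ in $F_D$, relative to $\partial Q$, which moves only the $j$-th coordinate and ends with $f_j(Q)\subseteq P_{d_j}$. A monic polynomial has finitely many zeros, so our assumption on $f$ still holds. We carry out this step for $j=1,\dots,u$ in turn, and then $f(Q)\subseteq P_D$.
\end{proof}

We conclude with two examples.

\begin{example}
For $X=\C P^1$ and $D=(d,d)$, the space $P_D$ consists of the based rational functions of degree $d$. The proof first makes the numerator polynomial while avoiding the zeros of the denominator, and then does the same with the roles exchanged. This gives Segal's theorem on rational functions. When $d=1$ we have $P_D\simeq S^1$, whereas $\pi_2\Map^\ast_D(S^2,S^2)\cong\pi_4S^2\cong\Z/2$. So surjectivity can fail in dimension $d+1$.
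\end{example}

\begin{example}
Suppose that some two rays of $\Delta$ do not span a cone of $\Delta$. This happens, for instance, for a Hirzebruch surface with some of its torus-fixed points removed. For such fans, Theorem 1.9 of \cite{KY} gives isomorphisms in homology through dimension $d-2$ (when $X$ is simply connected), and Remark 1.10 there conjectures the same for homotopy groups. As compactness played no part in our argument, this follows from Theorem \ref{main}.
\end{example}

Two limitations should be mentioned. The argument uses the principal bundle $U\to X$, so it concerns smooth varieties, and we make no claim about the separate results of \cite{Gu1}, \cite{Gu2} on singular ones. Nor do we reprove the larger ranges obtained in \cite{Se}, \cite{MM}, \cite{KY} for fans in which every two rays span a cone.

\end{document}
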